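# First-Order Model Checking with Constant-Depth Updates on Monadically Dependent Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single dynamic program with first-order update formulas maintains first-order model checking on every effectively monadically dependent class of binary structures. Neither the depth of the updates nor the arity of the auxiliary relations depends on the sentence, so the problem is in para-S-DynFO. For hereditary graph classes, monadic dependence is the limit of such results unless FPT = AW[∗]. We also solve the static problem on these classes with circuits of fixed-parameter size whose depth depends only on the sentence. The previous parallel algorithm needed bounded expansion and logarithmic depth. Finally, para-S-DynFO differs from para-ST-DynFO unless the polynomial hierarchy collapses.

## 1 Introduction

Many parameterised problems, among them dominating set, independent set and subgraph isomorphism, are special cases of first-order model checking. Here one asks whether a graph $G$ satisfies a sentence $\varphi$, with $|\varphi|$ as the parameter. The limit of tractability for this problem has recently been determined. Dreier, Mählmann and Toruńczyk proved that it is fixed-parameter tractable on every *monadically dependent* graph class [12], and AW[∗]-hard on every other hereditary class [11]. Monadically dependent classes include the nowhere dense classes [16], the monadically stable classes [8] and the classes of bounded twin-width [4].

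Dynamic complexity [19] asks whether an answer can be updated in constant parallel time after a small change of the input. Schmidt, Schwentick, Vortmeier, Zeume and Kokkinis [21] introduced parameterised versions of its main class DynFO. In para-S-DynFO a program may use extra space depending on the parameter. In para-ST-DynFO it may also use extra time. They examined, problem by problem, how much of parameterised algorithmics survives in these classes, and asked whether the extra time helps.

This paper answers the first question for first-order model checking as a whole. A fixed sentence can of course serve as its own update formula. The difficulty is to find one program whose depth and polynomial size bound do not grow with the sentence.

Our main contribution is such a program for all effectively monadically dependent classes (Theorem 2). It needs no decomposition of the input. Its answer is correct whenever the current structure belongs to the class, even if earlier structures did not. On hereditary graph classes, constant-depth updates therefore reach as far as sequential fixed-parameter algorithms do (Corollary 5).

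Our second contribution is a static algorithm for the same classes whose parallel time depends only on the sentence (Theorem 3). This dependence cannot be removed (Proposition 6). Nor can the dynamic result be obtained from the static one by a general simulation: extra time does help, unless the polynomial hierarchy collapses (Proposition 7).

The proof (Section 5) has three steps.

1. In a bounded number of parallel rounds we assign to every element a set of $n^\varepsilon$ elements. These sets supply witnesses for all quantifiers.
2. We show how to move a tuple into the witness sets of another tuple without changing their joint type. Such a move can be guessed and verified in constant depth.
3. The preprocessing needed to move $j$ elements takes far more than $j$ rounds, so it cannot simply be spread over the changes it is meant to handle. We therefore separate old from recent changes. The old ones are absorbed by a table that is quick to compute, and only the recent ones are moved.

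**Related work.** Pilipczuk, Siebertz and Toruńczyk [20] solved model checking on classes of bounded expansion with circuits of depth $f(|\varphi|)+O(\log n)$ and left the nowhere dense case open. Theorem 3 removes the logarithm and covers far more classes. It also implies the tractability theorem of [12] for effective classes; we do not use that theorem. We know of no earlier para-S-DynFO result for model checking on nowhere dense classes. Sequential update time on sparse classes is a different measure, studied in [13, 5].

Several ingredients come from earlier work. Counting types is central to [12], and almost linear neighbourhood complexity is proved in [8, 9]. We claim no novelty for the counting bound in Proposition 1, and prove it in the appendix because we need this form with computable thresholds. Our witness relations are related to guidance systems [15]. Their construction is inspired by spanning trees of low crossing number [6]; see [9, 10] for decompositions of monadically dependent classes. Overlapping recomputation is the muddling technique of [7], which [21] adapted to parameters.

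## 2 Preliminaries

We fix a finite schema $\sigma$ of unary and binary relation symbols. Throughout, $G$ is a $\sigma$-structure with domain $V$ of size $n$. The atomic type $\mathrm{atp}(\bar a)$ of a tuple includes its equalities. We put
$$\mathrm{tp}_0(\bar a)=\mathrm{atp}(\bar a),\qquad \mathrm{tp}_{r+1}(\bar a)=\{\mathrm{tp}_r(\bar ab): b\in V\}.$$
The type $\mathrm{tp}_r(\bar a)$ determines, computably, all types of lower rank and the truth of all formulas of quantifier rank at most $r$.

For $S\subseteq V^2$ we write $S(a)=\{b:(a,b)\in S\}$, and extend this to sets and tuples by taking unions. The *degree* of $S$ is $\max_a|S(a)|$, and $S^i$ is the $i$-fold composition.

**Parameterised dynamic complexity.** We use the framework of [21]. The input starts with empty relations. A change inserts or deletes a tuple or an undirected edge, so it names two, possibly equal, elements. After each change, a program updates its auxiliary relations by first-order formulas with built-in order, addition and multiplication. Only the answer has to be independent of the order.

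The program is given a bound $k$ on the parameter and an *advice structure* computable from $k$. This defines para-S-DynFO. In para-ST-DynFO an update may also iterate formulas $g(k)$ times, for a computable $g$. In para-T-DynFO there is iteration but no advice. The static analogues para-S-FO and para-ST-FO correspond to the circuit classes para-AC$^0$ and para-AC$^{0\uparrow}$ of [3].

**Monadic dependence.** A *colouring* of $G$ is an expansion by unary relations. A class $\mathcal C$ is *monadically dependent* if every formula $\psi(\bar y;\bar x)$ defines set systems of bounded VC-dimension in the colourings of members of $\mathcal C$. For graphs, this is equivalent to not transducing all graphs [2]. The class is *effectively* monadically dependent if the bound is computable from $\psi$. As in [16, 20], effectiveness serves only to make the dependence on the parameter computable.

For a finite set $\Psi$ of formulas $\psi(\bar y;\bar x)$, the *$\Psi$-type of $\bar b$ over $A$* is the set of pairs $(\psi,\bar a)$, with $\bar a$ over $A$, such that $\psi(\bar b;\bar a)$ holds.

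**Proposition 1.** *Let $\mathcal C$ be effectively monadically dependent, let $\Psi$ be a finite set of formulas $\psi(y;\bar x)$ with a single variable $y$, and let $\varepsilon>0$ be rational. For all $n$ above a computable threshold, the elements of any colouring of an $n$-element member of $\mathcal C$ have at most $|A|\,n^\varepsilon$ $\Psi$-types over any nonempty set $A$.*

## 3 A Framework for Dynamic Model Checking

We study the following problem.

> **Problem:** $p$-MC$(\mathcal C)$
> **Input:** A $\sigma$-structure $G$ and a first-order sentence $\varphi$. **Parameter:** $|\varphi|$
> **Question:** Does $G$ satisfy $\varphi$?

The answer must be correct whenever $G\in\mathcal C$. In the dynamic setting this condition refers to the current structure only, and change sequences are unrestricted. Our program maintains the set of all true sentences of length at most $k$, so a change of $\varphi$ needs only a lookup.

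**Theorem 2.** *If $\mathcal C$ is effectively monadically dependent, then $p$-MC$(\mathcal C)$ is in para-S-DynFO. The update formulas depend only on $\sigma$, and only the advice depends on $\mathcal C$.*

**Theorem 3.** *If $\mathcal C$ is effectively monadically dependent, then $p$-MC$(\mathcal C)$ is in para-ST-FO.*

Without effectiveness, the same proofs work with advice that need not be computable. We now fix the conventions used in the proofs.

**Rounds.** A *round* evaluates first-order formulas with arithmetic, taken from a fixed finite list that depends only on $\sigma$. All relations have fixed arity. A family of relations whose number depends on $k$ is stored as one relation indexed by advice elements. The advice also says which formula is applied to which relations in each round. Numbers of size $n^{O(1)}$ are represented by tuples. A computation is *fast* if its number of rounds is bounded by a computable function of $k$ that does not depend on $\mathcal C$.

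**The scale.** For an integer $L$ we put $K=\lceil n^{1/L}\rceil$, and we measure sizes in powers of $K$. Constants are chosen in the following order.

1. The exponents in our degree bounds and the lengths of encoded tuples are fixed first. They never depend on $L$.
2. Then $L$ is chosen, computably, as large as the lemmas require. The number of rounds may depend on $L$.
3. Finally, $n$ is assumed to exceed a computable threshold that may depend on all of the above and on $\mathcal C$.

In particular $K^{L-1}\le n\le K^L$, and $K$ exceeds $c\log n$ for each constant $c$ that occurs. Structures below the threshold are handled by a lookup table in the advice [21, Section 3].

**Definability.** A relation is *definable* if some formula *without order and arithmetic* defines it in some colouring of $G$, where the formula can be computed from $k$. Our algorithms use arithmetic freely to choose unary relations. The binary relations to which we apply Proposition 1 are then definable from these choices.

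We need pairwise independent samples. Take the least prime $\pi\ge n^3$, and regard elements and pairs of elements as numbers below $\pi$. For a density $\rho\in[n^{-3},1]$ and a seed $(\alpha,\beta)\in\mathbb Z_\pi^2$, let
$$P=\{z:(\alpha z+\beta)\bmod\pi<\lceil\rho\pi\rceil\}.$$
For a random seed and a nonempty set $F$, linearity of expectation and Chebyshev's inequality give
$$\mathbb E|F\cap P|\le2\rho|F|,\qquad \Pr[F\cap P=\emptyset]\le\frac1{\rho|F|}.\tag{1}$$

**Lemma 4.**

*(a) A fixed formula assigns to every set $F$ of elements or pairs a number $\mathrm{est}(F)$ with $|F|\le \mathrm{est}(F)\le18|F|$.*

*(b) Let $U\subseteq V$ with $|U|\le K^E$, and let $L>(2E+1)E$. Tuples over $U$ of a given length at most $E$ can be encoded by single numbers below $n$. A fixed formula extracts the $i$-th entry from $U$, the code and $i$.*

*Proof.* (a) Approximate majority is in uniform AC$^0$ [1, 23]. That is, a first-order formula with arithmetic accepts all sets of density at least $2/3$ and rejects all sets of density at most $1/3$. Apply it to the set of seeds whose sample of density $1/(6t)$ meets $F$. By (1), it rejects if $|F|\le t$ and accepts if $|F|\ge18t$. Let $\mathrm{est}(F)$ be $18t$ for the least rejected $t\ge1$, and let $\mathrm{est}(\emptyset)=0$.

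(b) We hash as in [14]. The product of the positive differences of elements of $U$ is at most $n^{|U|^2}$, and $\mathrm{lcm}(1,\dots,M)\ge2^M$ for $M\ge7$. So some modulus $\mu$ with $2\le\mu\le K^{2E+1}$ divides no difference. Take the least such $\mu$, and write the residues of the entries as digits in base $\mu$. Digits can be extracted because exponentiation is first-order definable. ∎

## 4 Relationships with Other Classes

Before proving the two theorems, we show in which respects they are optimal.

**Corollary 5.** *Let $\mathcal C$ be a hereditary graph class. If $\mathcal C$ is effectively monadically dependent, then $p$-MC$(\mathcal C)$ is in para-S-DynFO. If $\mathcal C$ is not monadically dependent, then $p$-MC$(\mathcal C)$ is not even in para-ST-DynFO, unless* FPT = AW[∗].

*Proof.* The first part is Theorem 2. In the second case the problem is AW[∗]-hard [11]. Simulating a dynamic program while the edges are inserted one by one would give a fixed-parameter algorithm. ∎

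**Proposition 6.** *Model checking on coloured trees is not in para-S-FO.*

*Proof.* A read-once AND/OR formula of depth $d$, together with its input, is a coloured tree. Its value is expressed by a sentence that depends only on $d$. A para-S-FO program would give all these formulas polynomial-size circuits of a depth independent of $d$. This contradicts the depth hierarchy theorem for AC$^0$ [17]. ∎

The next proposition gives a conditional answer to the last question in [21]. Its witness is artificial, since it reads its input from the size of the domain.

**Proposition 7.** *If para-T-DynFO is contained in para-S-DynFO, then the polynomial hierarchy collapses. In particular, it collapses if para-S-DynFO equals para-ST-DynFO.*

*Proof.* Consider structures with a parameter $k$ and one irrelevant unary relation. The query asks whether the binary representation of $n$ encodes a true quantified Boolean formula with $k$ alternating blocks of equal length. The formula has a CNF matrix, given by its incidence table.

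Assignments are domain elements, and the matrix can be evaluated in first-order logic with arithmetic. One iteration per block therefore decides the query, so it is in para-T-DynFO.

Suppose it is in para-S-DynFO, and fix $k$. After one change of the initial structure, the answer is given by a first-order formula that does not depend on $k$. Its quantifiers range over numbers with $O(\log n)$ bits, and its atoms can be evaluated in time polynomial in $\log n$. So for every $k$, truth of formulas with $k$ blocks lies in one fixed level of the polynomial hierarchy. ∎

## 5 Methods for Monadically Dependent Classes

Throughout this section, $G$ belongs to an effectively monadically dependent class.

A reflexive relation $S$ is a **$q$-witness relation** if the following holds. For every nonempty tuple $\bar a$ of length at most $K/2^q$, every $b\in V$ and every $r<q$, there is $b'\in S(\bar a)$ with
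$$\mathrm{tp}_r(\bar ab')=\mathrm{tp}_r(\bar ab).$$
The identity is a $0$-witness relation. Every superset of a $q$-witness relation is again one.

### 5.1 Local types

Let $S$ be reflexive and let $X\subseteq V$. We write $c\approx_Xc'$ if $\mathrm{atp}(xc)=\mathrm{atp}(xc')$ for all $x\in X$. The *local types* of a nonempty tuple $\bar c$ are defined as follows. The type $\tau_0(\bar c)$ consists of $\mathrm{atp}(\bar c)$ and the sequence of $\approx_X$-classes of the entries of $\bar c$. Furthermore,
$$\tau_{r+1}(\bar c)=\bigl(\tau_r(\bar c),\ \{\tau_r(\bar cc):c\in S(\bar c)\}\bigr).$$
If $S$ is definable, then so is equality of local types.

A tuple $(c_1,\dots,c_p)$ is *$S$-rooted*, with *root* $c_1$, if $c_i\in S(c_1,\dots,c_{i-1})$ for all $i\ge2$. Unfolding the definition of local types one entry at a time gives the following.

> **Transport property.** If $\tau_{q+j}(b)=\tau_{q+j}(b')$, then for every $S$-rooted tuple $\bar c$ with root $b$ and length at most $j$ there is an $S$-rooted tuple $\bar c'$ with root $b'$ and $\tau_q(\bar c)=\tau_q(\bar c')$.

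A *prediction over $X$* assigns an atomic type $\mathrm{pr}(w,c)$ to every pair $(w,c)$, depending only on $w$ and the $\approx_X$-class of $c$. The pair is *regular* if $\mathrm{pr}(w,c)=\mathrm{atp}(wc)$.

**Lemma 8.** *Let $S$ be a $q$-witness relation, let $r\le q$, and let $|\bar a|+|\bar c|+r\le K/2^q$. Suppose that $\tau_r(\bar c)=\tau_r(\bar c')$ and that all pairs in $S^r(\bar a)\times S^r(\bar c\bar c')$ are regular. Then $\mathrm{tp}_r(\bar a\bar c)=\mathrm{tp}_r(\bar a\bar c')$.*

*Proof.* We use induction on $r$. For $r=0$, regularity gives
$$\mathrm{atp}(a_ic_p)=\mathrm{pr}(a_i,c_p)=\mathrm{pr}(a_i,c'_p)=\mathrm{atp}(a_ic'_p)$$
for all $i$ and $p$. Also $\mathrm{atp}(\bar c)=\mathrm{atp}(\bar c')$. This suffices because $\sigma$ is binary.

Let $r>0$. By symmetry, it suffices to find for each $c\in V$ some $c'$ with $\mathrm{tp}_{r-1}(\bar a\bar cc)=\mathrm{tp}_{r-1}(\bar a\bar c'c')$. By the witness property we may assume $c\in S(\bar a\bar c)$.

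If $c\in S(\bar a)$, take $c'=c$ and apply the induction hypothesis to $\bar ac$, $\bar c$ and $\bar c'$. Otherwise $c\in S(\bar c)$, so some $c'\in S(\bar c')$ satisfies $\tau_{r-1}(\bar cc)=\tau_{r-1}(\bar c'c')$. Apply the induction hypothesis to $\bar a$, $\bar cc$ and $\bar c'c'$. In both cases, the pairs that have to be regular lie in $S^r(\bar a)\times S^r(\bar c\bar c')$. ∎

The next lemma is the only place where monadic dependence is used. Its exponent does not depend on the formula defining $S$. This matters because that formula will depend on $L$.

**Lemma 9.** *Let $S$ be reflexive and definable, of degree at most $K^e$, and let $m\ge1$. For every $X\subseteq V$, the elements of $V$ have at most $K^\gamma(|X|+1)$ local types $\tau_m$, where $\gamma=(m+1)(em^2+3)$.*

*Proof.* Put $D=K^{em}$ and $F=K^{em^2+2}$. An $S$-rooted tuple of length $p\le m+1$ with root $c_1$ lies in $S^m(c_1)$, a set of size at most $D$.

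We first show that, for each finite set $\Psi$ of formulas used below, the $S$-rooted $p$-tuples have at most $F|A|$ $\Psi$-types over a nonempty set $A$. Pick one tuple of each type. Choose sets $P_2,\dots,P_p$ by including every element in each set independently with probability $1/(2D)$. A picked tuple satisfies
$$P_i\cap S^m(c_1)=\{c_i\}\quad\text{for all }i\ge2$$
with probability at least $(4D)^{-m}$. Fix sets for which at least this fraction of the picked tuples does so. These tuples are definable functions of their roots. Proposition 1 with $\varepsilon=1/L$ therefore bounds their number by $K|A|$. The claim follows, since $(4D)^mK\le F$.

Now let $T_r$ be the maximum, over $p\le m+1-r$, of the number of types $\tau_r$ of $S$-rooted $p$-tuples. The type $\tau_0$ is determined by the atomic type over $X$, so $T_0\le F(|X|+1)$.

To bound $T_{r+1}$, choose a rooted representative of each type $\tau_r$ of lengths $p$ and $p+1$. Let $A$ be the set of their entries, so $|A|\le2(m+1)T_r$. The type $\tau_{r+1}(\bar y)$ is determined by the type of $\bar y$ over $A$ for the two formulas
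$$\tau_r(\bar y)=\tau_r(\bar x)\qquad\text{and}\qquad\exists z\in S(\bar y)\ \ \tau_r(\bar yz)=\tau_r(\bar xx').$$
Hence $T_{r+1}\le KF\,T_r$, and so $T_m\le(KF)^{m+1}(|X|+1)$. ∎

### 5.2 Predictions with few exceptions

An element $w$ *distinguishes* $c$ and $c'$ if $\mathrm{atp}(wc)\ne\mathrm{atp}(wc')$.

**Lemma 10.** *Let $W\subseteq V$ with $|W|\le M$, and let $\Delta\le K^L$ be an integer power of $K$. A fast computation yields $X\subseteq W$ with $|X|\le K^3M/\Delta$ such that any two elements $c\approx_Xc'$ are distinguished by fewer than $18\Delta$ elements of $W$.*

*Proof.* If $\Delta\le K^2$, take $X=W$. Otherwise let $\rho=K^2/\Delta$, and start with $X=\emptyset$. Call a pair *open* if no element of $X$ distinguishes it and its set of distinguishing elements in $W$ has estimate at least $18\Delta$. An open pair has at least $\Delta$ distinguishing elements in $W$.

Suppose that at most $K^{2L-i}$ pairs are open. This holds initially for $i=0$. By (1) and Markov's inequality, some sample $P$ of density $\rho$ satisfies $|P\cap W|\le6\rho M$ and leaves at most $3K^{2L-i-2}$ pairs open when $P\cap W$ is added to $X$.

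In one round we can therefore find the least seed for which the estimates of these two quantities are at most $108\rho M$ and $K^{2L-i-1}$, respectively. We add its sample $P\cap W$ to $X$. After $2L+1$ rounds no pair is open, and $|X|\le108(2L+1)\rho M\le K^3M/\Delta$. ∎

Given $S$, $m$ and a prediction, call $b$ *exceptional for $w$* if $(w,c)$ is irregular for some $c\in S^m(b)$.

**Lemma 11.** *Let $S$ be reflexive and definable, and let $S^m$ have degree at most $D$. Let $R\subseteq V$ with $|R|\le N$, and let $x\ge1$ be a power of $K$. A fast computation yields a set $X$ with $|X|\le K^4x$ and a definable prediction over $X$ such that, for every $w\in V$, at most $\lambda=K^2DN/x$ elements of $R$ are exceptional for $w$.*

*Proof.* We construct sets $V=W_0\supseteq W_1\supseteq\cdots$ with $|W_i|\le K^{L-i}$. Given $W_i$, Lemma 10 with $M=K^{L-i}$ and $\Delta=K^{L-i}/x$ yields a set $X_i$ of size at most $K^3x$. Let $r_i(c)$ be the least element of the $\approx_{X_i}$-class of $c$. For $w\in W_i$, put
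$$E_i(w)=\{b\in R: w\text{ distinguishes }c\text{ and }r_i(c)\text{ for some }c\in S^m(b)\}.$$
Summing over $b$ and $c$ gives
$$\sum_{w\in W_i}|E_i(w)|\le18ND\,K^{L-i}/x.$$
Let $W_{i+1}$ consist of all $w\in W_i$ with $\mathrm{est}(E_i(w))>\lambda$. Each of them has $|E_i(w)|>\lambda/18$. Hence $|W_{i+1}|\le324K^{L-i-2}\le K^{L-i-1}$. In particular, $W_{L+1}$ is empty.

Put $X=X_0\cup\dots\cup X_L$. For $w\in W_i\setminus W_{i+1}$, put $\mathrm{pr}(w,c)=\mathrm{atp}(w\,r_i(c))$. This is a prediction over $X$ because $X_i\subseteq X$. The exceptional elements of $R$ for $w$ form the set $E_i(w)$, which has size at most $\lambda$. The prediction is definable from unary relations for the sets $W_i$, the sets $X_i$ and the ranges of the maps $r_i$. ∎

### 5.3 Relocating tuples

The following proposition is used both to construct witness relations and to process changes.

**Proposition 12.** *Let $S$ be a definable $q$-witness relation of degree at most $K^e$, where $e\ge1$, and let $j\ge1$. A fast computation yields a definable relation $S'\supseteq S$ of degree at most $K^{e'}$, where $e'$ depends only on $e$, $q$ and $j$.*

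*It also yields data for a one-round test with the following properties. Let $\bar a$ be a nonempty tuple of length at most $K/2^{q+1}$, and let $\bar c$ be an $S$-rooted tuple of length at most $j$.*

*(a) If the test accepts $(\bar a,\bar c,\bar c')$, then $\bar c'$ is $S$-rooted and $\mathrm{tp}_q(\bar a\bar c)=\mathrm{tp}_q(\bar a\bar c')$.*

*(b) The test accepts $(\bar a,\bar c,\bar c')$ for some $\bar c'$ whose root is in $S'(\bar a)$.*

*Proof.* Put $m=q+j$ and $D=K^{em}$, and take $\gamma$ from Lemma 9. Let
$$h=L-\gamma-6,\qquad\lambda=K^{\gamma+8}D,\qquad s=KD\lambda.$$
We store an $S$-rooted tuple of length at most $m+1$ as its root $b$ together with its code over $S^m(b)$, using Lemma 4(b).

*The levels.* We construct sets $V=R_0\supseteq R_1\supseteq\dots\supseteq R_h$ with $|R_\ell|\le K^{L-\ell}$. Given $R_\ell$ with $\ell<h$, apply Lemma 11 with $N=K^{L-\ell}$ and $x=N/K^{\gamma+6}$. We obtain a set $X$ and a prediction. Each $w$ has at most $\lambda$ exceptional elements in $R_\ell$. We speak of *$\ell$-exceptional* elements, and write $\tau^\ell_r$ for local types with respect to $S$ and this set $X$.

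For $r=0,\dots,m$, we compute equality of $\tau^\ell_r$ between rooted tuples of length at most $m+1-r$. This takes one round for each $r$. Partition $R_\ell$ into *blocks* according to $\tau^\ell_m$, and let $R_{\ell+1}$ consist of the least element of each block. By Lemma 9,
$$|R_{\ell+1}|\le K^\gamma(K^4x+1)\le N/K.$$

Each block $B$ also receives a *reserve* $Z_B$. This is the shortest initial segment of $B$ with estimate at least $18s$, or all of $B$ if there is no such segment. Thus $|Z_B|\le18s$, and either $Z_B=B$ or $|Z_B|\ge s$.

*The relation $S'$.* The set $S'(a)$ contains $S(a)$ and $R_h$. In addition, for each $\ell<h$ and each $b\in R_\ell$ that is $\ell$-exceptional for some element of $S^q(a)$, it contains $b$ and the reserve of the level-$\ell$ block of $b$. The degree of $S'$ is at most
$$K^e+K^{\gamma+6}+hD\lambda(1+18s)\le K^{4em+2\gamma+18}.$$
The relation is definable: besides the colours from Lemma 11, we use one colour for each set $R_\ell$ and one for the union of the reserves on each level.

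*The test.* For each $S$-rooted tuple $\bar c$ of length at most $j$, we precompute its *route* $\bar c=\bar c_0,\bar c_1,\dots,\bar c_h$. The root of $\bar c_\ell$ will lie in $R_\ell$. The root of $\bar c_{\ell+1}$ is the least element of its level-$\ell$ block. Among the $S$-rooted tuples with this root and the same type $\tau_q^\ell$ as $\bar c_\ell$, we let $\bar c_{\ell+1}$ be the one with the least code. Such a tuple exists by the transport property.

Given $\bar a$, call a pair $(\bar d,\bar d')$ of $S$-rooted tuples *$\ell$-safe* if $\bar d=\bar d'$, or if all of the following hold:

- $\ell<h$;
- $\tau_q^\ell(\bar d)=\tau_q^\ell(\bar d')$;
- neither root is $\ell$-exceptional for any element of $S^q(\bar a)$.

The test accepts if there is an $\ell\le h$ such that $(\bar c_i,\bar c_{i+1})$ is $i$-safe for all $i<\ell$ and $(\bar c_\ell,\bar c')$ is $\ell$-safe. This is a fixed first-order condition on the stored data, with levels quantified as advice elements.

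*Proof of (a).* A rooted tuple $\bar d$ of length at most $j$ with root $b$ satisfies $S^q(\bar d)\subseteq S^m(b)$. By Lemma 8, every safe pair therefore satisfies $\mathrm{tp}_q(\bar a\bar d)=\mathrm{tp}_q(\bar a\bar d')$. Apply this along the route.

*Proof of (b).* Let $\ell\le h$ be maximal such that $(\bar c_i,\bar c_{i+1})$ is $i$-safe for all $i<\ell$. Let $b$ be the root of $\bar c_\ell$. If $\ell=h$, or if $b$ is $\ell$-exceptional for an element of $S^q(\bar a)$, then $b\in S'(\bar a)$ and we take $\bar c'=\bar c_\ell$.

Otherwise, since $(\bar c_\ell,\bar c_{\ell+1})$ is not safe, the least element of the block $B$ of $b$ is $\ell$-exceptional for an element of $S^q(\bar a)$. Hence $Z_B\subseteq S'(\bar a)$. At most $|\bar a|D\lambda<s$ elements of $R_\ell$ are $\ell$-exceptional for elements of $S^q(\bar a)$. The reserve $Z_B$ contains $b$ or has at least $s$ elements. In both cases it contains an element $b'$ that is not exceptional for any element of $S^q(\bar a)$. The transport property gives a tuple $\bar c'$ with root $b'$ such that $(\bar c_\ell,\bar c')$ is $\ell$-safe. ∎

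For $j=1$, properties (a) and (b) say that $S'$ is a $(q+1)$-witness relation. Starting from the identity and applying the proposition $q$ times, we obtain the following.

> **(W)** A fast computation yields a definable $q$-witness relation of degree at most $K^e$, where $e$ depends only on $q$.

### 5.4 Evaluation from scratch

Call a tuple *short* if its length is bounded by a computable function of $k$. This bound may depend on $L$. A short tuple is stored as a relation between advice indices and elements, so Lemma 4(b) is not needed for it. The advice contains all possible types of the ranks and lengths in question.

**Lemma 13.** *Let $S$ be a $q$-witness relation of degree at most $K^e$ whose powers up to $S^{j+q}$ are stored, and let $\bar u$ be a nonempty short tuple. The types $\mathrm{tp}_q(\bar u\bar b)$, for all $j$-tuples $\bar b$ over $S^j(\bar u)$, can be computed in $q+1$ rounds.*

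*Proof.* For $i=q,q-1,\dots,0$, we compute $\mathrm{tp}_{q-i}(\bar u\bar bc_1\dots c_i)$ for all such $\bar b$ and all $c_p\in S^{j+p}(\bar u)$. The tuples $\bar bc_1\dots c_i$ are encoded over $S^{j+q}(\bar u)$, a set of size at most $K^{e(j+q)+1}$.

For $i=q$, one round selects the atomic type that agrees with the tuple on all pairs of positions. For $i<q$, the required type is the set of types of one rank lower that are realised by some $c_{i+1}$. By the witness property, it suffices to let $c_{i+1}$ range over $S^{j+i+1}(\bar u)$. One round selects the advice element that represents this set. ∎

*Proof of Theorem 3.* Let $q=|\varphi|$. Compute a $q$-witness relation by (W), together with its powers. Apply Lemma 13 with $j=0$ and with $\bar u$ consisting of the least element. The resulting type determines whether $\varphi$ holds. ∎

### 5.5 Constant-depth updates

The table of Lemma 13 covers only tuples close to $\bar u$. One further round extends it to any given tuple.

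**Lemma 14.** *For all $q$ and $j\ge1$, a fast computation yields a $q$-witness relation $S$ whose degree exponent depends only on $q$ and $j$, together with data for the following task. Given a nonempty short tuple $\bar u$ and $\bar b\in V^j$, one round finds a $j$-tuple $\bar b^*$ over $S^j(\bar u)$ with*
$$\mathrm{tp}_q(\bar u\bar b^*)=\mathrm{tp}_q(\bar u\bar b).$$

*Proof.* Let $S_0$ be given by (W). For $i=1,\dots,j$, apply Proposition 12 to $S_{i-1}$, $q$ and $j$. This yields $S_i$ and a test, which we call test $i$. Put $S=S_j$, and store its powers up to $S^{j^2+j+q}$.

A *certificate* is a sequence $\bar b=\bar b^0,\bar b^1,\dots,\bar b^j$ of $j$-tuples together with lists $I_1,\dots,I_j$ of distinct positions in $\{1,\dots,j\}$. It must satisfy the following conditions.

- The tuples $\bar b^{i-1}$ and $\bar b^i$ agree outside $I_i$.
- The subtuple $\bar b^{i-1}[I_i]$ is $S_{i-1}$-rooted, and test $i$ accepts $(\bar a,\bar b^{i-1}[I_i],\bar b^i[I_i])$. Here $\bar a$ consists of $\bar u$ and the entries of $\bar b^{i-1}$ outside $I_i$.
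- All entries lie in $U=S^{j^2}(\bar u\bar b)$, and the entries of $\bar b^j$ lie in $S^j(\bar u)$.

By Proposition 12(a), the last tuple of any certificate is a valid choice for $\bar b^*$.

To see that a certificate exists, we distribute the positions among several *free* lists and one *anchored* list. Initially there are $j$ free singleton lists and the anchored list is empty. After step $i$, the following invariant holds.

- There are $j-i$ free lists, and the entries at each of them form an $S_i$-rooted tuple.
- Each entry at the anchored list lies in $S_i(a)$ for some $a$ that is an entry of $\bar u$ or an earlier entry of that list.

In step $i$, let $I_i$ be any free list. By Proposition 12(b), we can replace its entries by an accepted tuple whose root lies in $S_i(a)$ for some entry $a$ of $\bar a$. If $a$ is an entry of $\bar u$, append $I_i$ to the anchored list. Otherwise append it to the list in which $a$ occurs. This preserves the invariant.

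After $j$ steps all positions are anchored, so $\bar b^j$ lies in $S^j(\bar u)$. Each step introduces only elements reachable in at most $j$ steps of $S$ from $\bar u$ and the previous tuple. Hence all entries lie in $U$.

It remains to find a certificate in one round. The tuples $\bar b^1,\dots,\bar b^j$ have $j^2$ entries in total. If $S$ has degree at most $K^e$, then $|U|\le K^{ej^2+1}$. Neither $j^2$ nor this exponent depends on $L$. By Lemma 4(b), a single number therefore encodes all these entries, and a single advice element encodes the lists. The conditions are checked by quantifying universally over $i$ and over positions. A tuple is passed to test $i$ by quantifying over its code relative to its root and comparing entries. So a fixed formula selects the least certificate. ∎

*Proof of Theorem 2.* Given the parameter bound $k$, let $q=k$ and $j=2(q+1)$. Let $g\ge1$ be the number of rounds of the fast computation in Lemma 14. It depends on $k$ but not on $\mathcal C$. Write $G_t$ for the input after $t$ changes.

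The program records the last $g+q+1$ changes. For every time $t$ it runs a *thread* that works on its own copy of $G_t$ and has three phases.

1. During changes $t+1,\dots,t+g$, the thread performs the computation of Lemma 14, one round per change.
2. Let $\bar u$ list the $2g$ elements named by these changes. During the next $q+1$ changes, the thread computes the table of Lemma 13 for $\bar u$, again one round per change.
3. Let $\bar b$ list the $j$ elements named by those $q+1$ changes. Within the last of these updates, the thread finds $\bar b^*$ by Lemma 14 and looks it up in the table. This gives $\mathrm{tp}_q(\bar u\bar b)$ in $G_t$.

Put $t'=t+g+q+1$. The relations of $G_{t'}$ are defined in $G_t$ by quantifier-free formulas with parameters $\bar u\bar b$. These formulas depend only on the sequence of change operations. So every sentence of rank at most $q$ about $G_{t'}$ translates into a formula of rank at most $q$ about $\bar u\bar b$ in $G_t$. A table in the advice maps the computed type and the sequence of operations to the set of true sentences of length at most $k$. The thread outputs this set at time $t'$ and ends.

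At most $g+q+2$ threads exist at any time. They are indexed cyclically by advice elements and run in parallel. Each performs a constant number of rounds per change, so the updates are fixed first-order formulas.

For correctness, suppose that $G_{t'}\in\mathcal C$. Then $G_t$ belongs to the class $\mathcal C'$ of structures that differ from a member of $\mathcal C$ only on tuples within a set of at most $2(g+q+1)$ elements. Each structure in $\mathcal C'$ is defined by fixed formulas in a colouring of a member of $\mathcal C$: mark those elements individually, and mark their new neighbourhoods and unary relations. Hence $\mathcal C'$ is effectively monadically dependent, uniformly in $k$.

We take the threshold for $n$ that the lemmas require for $\mathcal C'$. There is no circularity, because $g$ does not depend on the class. The thread started at time $t$ then gives the correct answer at time $t'$. Threads started on structures outside $\mathcal C'$ may compute meaningless data, but they do not affect other threads.

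It remains to handle the first $g+q$ changes. Here we use the empty structure $G_0$ in place of $G_t$. For $n$ above the threshold, the rank-$q$ type in $G_0$ of the elements named so far is determined by their equalities. The same kind of lookup therefore gives the answer in one round. ∎

## 6 Conclusion

On effectively monadically dependent classes, first-order model checking needs parameterised space but no parameterised time per update. From scratch, it needs parallel time depending only on the sentence. In particular, dominating set, independent set, their distance-$r$ variants and induced subgraph isomorphism are in para-S-DynFO on all these classes.

Our updates use polynomial work, and we have not tried to reduce the exponent. Lemma 8 relies on the schema being binary, so constant-depth updates for higher arities remain open. It also remains open whether para-S-DynFO and para-ST-DynFO can be separated unconditionally, or by a natural query.

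## Appendix: Counting Types

We prove Proposition 1. The strategy of sampling until a sparse graph becomes definable follows [8, 9]. In this appendix, "definable" refers to formulas that can be computed from $\Psi$ and $\varepsilon$, evaluated in suitable colourings. As before, $n$ exceeds a computable threshold.

The first lemma is an isolation argument in the style of Valiant and Vazirani [22].

**Lemma 15.** *Let $D(y)\subseteq V^r$, for $y\in Y$, be a definable family of nonempty sets. There are a set $Y'\subseteq Y$ with $|Y'|\ge|Y|/(16\log n)^r$ and a definable function $f$ on $Y'$ with $f(y)\in D(y)$.*

*Proof.* We choose one coordinate at a time, so it suffices to treat $r=1$. For some $i$, at least $|Y|/(2\log n)$ of the sets have size in $[2^i,2^{i+1})$. A random colour of density $2^{-i-2}$ meets each of these sets in exactly one element with probability at least $1/8$. Fix a colour that does so for at least an eighth of them, and let $f(y)$ be the unique coloured element of $D(y)$. ∎

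**Lemma 16.** *Let $f_1,\dots,f_r\colon Y\to V$ be definable functions whose ranges have size at most $\alpha$, and let $\delta>0$. Then $(f_1,\dots,f_r)$ takes at most $\alpha n^\delta$ values.*

*Proof.* First let $r=2$. Let $\Gamma$ be the graph on the union of the two ranges with the edges $\{f_1(y),f_2(y)\}$ for $f_1(y)\ne f_2(y)$. Every set of edges of $\Gamma$ becomes definable by colouring one element $y$ for each of its edges.

Suppose that $K_t$ is a depth-$\rho$ minor of $\Gamma$. Use one colour for the edges of trees of radius at most $\rho$ spanning the branch sets. Use a second colour for an arbitrary set of edges between different branch sets. Consider the formula stating that two vertices are joined by at most $\rho$ tree edges, one edge of the second colour, and at most $\rho$ further tree edges. Depending on the second colour, this formula defines an arbitrary graph on the $t$ centres.

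The VC-dimension of this formula is computably bounded, and hence so is $t$. The graphs $\Gamma$ thus form an effectively nowhere dense class. In such a class, for every $\delta'>0$, every graph with a number $\nu$ of vertices above a computable threshold has at most $\nu^{1+\delta'}$ edges. This is a theorem of Nešetřil and Ossona de Mendez, stated in this form in [16, Section 3]. Since $\Gamma$ has at most $\min(2\alpha,n)$ vertices, $(f_1,f_2)$ takes at most $2|E(\Gamma)|+\alpha\le\alpha n^\delta$ values.

For larger $r$, colour one element $y$ for each value of $(f_1,f_2)$. Mapping every $y$ to the coloured element with the same value is a definable function, which can replace $f_1$ and $f_2$. Repeat this step, using $\delta/r$ each time. ∎

*Proof of Proposition 1.* At the cost of a factor $2$, assume $|A|\ge2$. We may then replace $\Psi=\{\psi_1,\psi_2,\dots\}$ by the single formula $\bigvee_i(z_0=z_i\wedge\psi_i)$, whose types over $A$ determine the $\Psi$-types. Write it as $\psi(y;\bar x)$ with $|\bar x|=p$. Call the tuples in $A^p$ *columns*. A column assigns a truth value to each element.

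By the Sauer–Shelah lemma, applied to $\psi$ and to its dual, there is a computable $v\ge1$ such that the following holds for all $s\ge2$. The columns have at most $s^v$ patterns on any $s$ elements, and the elements have at most $s^v$ patterns on any $s$ columns. Put
$$\theta=n^{\varepsilon/2},\qquad\eta=\varepsilon/(4v^2),\qquad s=\lceil n^\eta\rceil.$$
Then $s^{v^2}\le\theta/2$.

Let $Y_0$ contain one element of each type. We construct sets $Y_0\supseteq Y_1\supseteq\cdots$ and definable maps $F_i\colon Y_i\to A^{2pi}$. Each step loses at most a factor $(\log n)^{O(1)}$ in size, and the fibres of $F_i$ have size at most $n^{1-i\eta/2}$. The map $F_0$ is constant.

Suppose that at least half of $Y_i$ lies in fibres of size at most $\theta$. Then Lemma 16 gives $|Y_i|\le2\theta|A|n^{\varepsilon/4}$. This case occurs for some $i\le\lceil2/\eta\rceil$, so $|Y_0|\le|A|n^\varepsilon/2$, as required.

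Otherwise, consider a fibre $B$ of size greater than $\theta$. There is a set $P_B\subseteq B$ of size at most $s$ such that any two columns agreeing on $P_B$ differ on at most $|B|n^{-\eta/2}$ elements of $B$. Indeed, draw $s$ random elements of $B$. Each of the at most $n^{2p}$ pairs of columns that differ on more elements agrees on the sample with probability at most $\exp(-n^{\eta/2})$.

For $y\in B$, let $D(y)$ be the set of pairs of columns that agree on $P_B$ and differ on $y$. The use of such pairs follows Moran, Shpilka, Wigderson and Yehudayoff [18]. If $D(y)$ is empty, the type of $y$ is determined by its values on at most $s^v$ columns, one for each pattern on $P_B$. So at most $s^{v^2}\le|B|/2$ elements of $B$ have empty $D(y)$. Hence $D(y)$ is defined and nonempty for at least a quarter of $Y_i$.

The family $D$ is definable from $F_i$ and colours for $A$, $Y_i$ and the union of the sets $P_B$. Lemma 15 yields a set $Y_{i+1}$ and a definable choice $f(y)\in D(y)$. Put $F_{i+1}=(F_i,f)$. A fibre of $F_{i+1}$ consists of elements of one fibre $B$ on which two fixed columns differ, although these columns agree on $P_B$. It therefore has at most $|B|n^{-\eta/2}$ elements. This completes the induction. ∎

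## References

1. M. Ajtai. Approximate counting with uniform constant-depth circuits. In *Advances in Computational Complexity Theory*, DIMACS Series 13, 1993.
2. J. T. Baldwin and S. Shelah. Second-order quantifiers and the complexity of theories. *Notre Dame J. Formal Logic* 26(3), 1985.
3. M. Bannach, C. Stockhusen and T. Tantau. Fast parallel fixed-parameter algorithms via color coding. IPEC 2015.
4. É. Bonnet, E. J. Kim, S. Thomassé and R. Watrigant. Twin-width I: Tractable FO model checking. *J. ACM* 69(1), 2022.
5. B. Bosek, W. Nadara, M. Pilipczuk and A. Zych-Pawlewicz. Dynamic domination and independence in sparse graphs. arXiv:2607.22384, 2026.
6. B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete Comput. Geom.* 4, 1989.
7. S. Datta, A. Mukherjee, T. Schwentick, N. Vortmeier and T. Zeume. A strategy for dynamic programs: Start over and muddle through. *Log. Methods Comput. Sci.* 15(2), 2019.
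8. J. Dreier, I. Eleftheriadis, N. Mählmann, R. McCarty, M. Pilipczuk and S. Toruńczyk. First-order model checking on monadically stable graph classes. FOCS 2024.
9. J. Dreier, N. Mählmann, R. McCarty, M. Pilipczuk and S. Toruńczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941, 2026.
10. J. Dreier, N. Mählmann, M. Pilipczuk and S. Toruńczyk. Monadically dependent graph classes have almost bounded merge-width. arXiv:2611.06804, 2026.
11. J. Dreier, N. Mählmann and S. Toruńczyk. Flip-breakability: A combinatorial dichotomy for monadically dependent graph classes. STOC 2024.
12. J. Dreier, N. Mählmann and S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
13. Z. Dvořák and V. Tůma. A dynamic data structure for counting subgraphs in sparse graphs. WADS 2013.
14. M. L. Fredman, J. Komlós and E. Szemerédi. Storing a sparse table with O(1) worst case access time. *J. ACM* 31(3), 1984.
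15. J. Gajarský, S. Kreutzer, J. Nešetřil, P. Ossona de Mendez, M. Pilipczuk, S. Siebertz and S. Toruńczyk. First-order interpretations of bounded expansion classes. *ACM Trans. Comput. Log.* 21(4), 2020.
16. M. Grohe, S. Kreutzer and S. Siebertz. Deciding first-order properties of nowhere dense graphs. *J. ACM* 64(3), 2017. arXiv:1311.3899.
17. J. Håstad. Almost optimal lower bounds for small depth circuits. STOC 1986.
18. S. Moran, A. Shpilka, A. Wigderson and A. Yehudayoff. Compressing and teaching for low VC-dimension. FOCS 2015.
19. S. Patnaik and N. Immerman. Dyn-FO: A parallel, dynamic complexity class. *J. Comput. Syst. Sci.* 55(2), 1997.
20. M. Pilipczuk, S. Siebertz and S. Toruńczyk. Parameterized circuit complexity of model-checking on sparse structures. LICS 2018. arXiv:1805.03488.
21. J. Schmidt, T. Schwentick, N. Vortmeier, T. Zeume and I. Kokkinis. Dynamic complexity meets parameterised algorithms. CSL 2020. arXiv:1910.06281.
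22. L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. *Theor. Comput. Sci.* 47, 1986.
23. E. Viola. On approximate majority and probabilistic time. *Comput. Complexity* 18(3), 2009.
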